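\documentclass[10pt, a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ci}{\mathbb{S}^1}
\newcommand{\tX}{\tilde X}
\newcommand{\hX}{\hat X}
\newcommand{\htop}{h_{\mathrm{top}}}

\title[Rotational chaos on the pseudo-circle]{Rotational chaos on the pseudo-circle has infinite entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
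We prove that a continuous self-map of the pseudo-circle whose rotation set has more than one point has infinite topological entropy. In fact, every interior point of the rotation set is the rotation number of a compact invariant set of infinite entropy. The map need not be invertible, extend to a surface, or come from a circle map. It follows that the pseudo-circle is not a Birkhoff-like attractor of any annulus or torus homeomorphism of finite entropy, and in particular not of any $C^1$ diffeomorphism. This settles a problem that goes back to [Math. Z. {\bf 279} (2015), 689--702]. On the way we show that the rotation set of every degree one map of the pseudo-circle is an interval which depends continuously on the map, and whose endpoints are the speeds of the two ends of long continua in the infinite cyclic cover.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to show that rotational chaos on the pseudo-circle always comes with infinite topological entropy, and so never occurs in a differentiable system.

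A \emph{continuum} is a compact connected metric space. It is \emph{hereditarily indecomposable} if, of any two subcontinua that intersect, one contains the other. The \emph{pseudo-circle}, discovered by Bing \cite{Bing}, is the unique hereditarily indecomposable circle-like plane continuum that separates the plane \cite{Fearnley}. Handel \cite{Handel} realized it as a minimal set, and as an attractor, of $C^\infty$ diffeomorphisms. In his examples all its points rotate at the same speed. Boro\'nski and Oprocha \cite{BO1} then built a torus homeomorphism for which the pseudo-circle is a \emph{Birkhoff-like attractor}, that is, an attractor with a non-degenerate rotation set. This behaviour is known as \emph{rotational chaos}. \v Cin\v c and Oprocha \cite{CO} obtained a continuous family of such attractors in the annulus, with varying prime ends rotation number.

All these Birkhoff-like pseudo-circles have infinite entropy, unlike the classical Birkhoff attractors of smooth twist maps. This leads to the following problem, which goes back to \cite{BO1,BO2}.

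\medskip
\noindent{\bf Problem.} Can a homeomorphism of the annulus or the torus have an invariant pseudo-circle with a non-degenerate rotation set and finite entropy? Can it be a diffeomorphism?
\medskip

To our knowledge, only partial answers were available. Mouron \cite{Mouron} proved that the natural extension of an interval map has entropy $0$ or $\infty$ when the inverse limit is the pseudo-arc. Boro\'nski and Oprocha \cite{BO2} extended this to graph maps, and showed that for circle maps of non-zero degree the entropy is $\infty$. These theorems concern natural extensions, and the dichotomy fails for general homeomorphisms: every value of entropy occurs on some hereditarily indecomposable continuum \cite{BCO1}, and even on the pseudo-arc \cite{BCO2}. On the surface side, Passeggi, Potrie and Sambarino \cite{PPS} proved that an attracting circloid with a non-degenerate rotation set has positive entropy; see \cite{PT} for horseshoes under weaker hypotheses. They also showed that this entropy can be arbitrarily small. Combined with Katok's theorem \cite{Katok}, their result excludes \emph{attracting} pseudo-circles with rotational chaos for $C^{1+\alpha}$ diffeomorphisms, since such an attractor would contain an unstable manifold. That argument does not reach $C^1$ diffeomorphisms, homeomorphisms of finite entropy, or pseudo-circles that do not attract.

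We answer both questions in the negative, without reference to a surface. The next definition fixes the setting.

\begin{defn}\label{def:rot}
Let $X$ be the pseudo-circle and let $\pi\colon X\to\Ci=\R/\Z$ generate $\check H^1(X;\Z)\cong\Z$. For every continuous $f\colon X\to X$ there are a unique integer $d=\deg f$ and a continuous \emph{displacement function} $\Delta\colon X\to\R$, unique up to an integer constant, such that
$$\pi\circ f=d\pi+\Delta\pmod 1.$$
Put $\Delta_n:=\sum_{i=0}^{n-1}\Delta\circ f^i$. If $d=1$, the \emph{rotation set} $\Rot(f,\Delta)$ is the set of all limits of sequences $\Delta_{n_i}(x_i)/n_i$ with $x_i\in X$ and $n_i\to\infty$.
\end{defn}

Other choices of $\pi$ and $\Delta$ change the rotation set only by a sign and an integer translation. Our first result describes this set. The two numbers in it are defined in Lemma~\ref{lem:speed}: they are the speeds at which a lift of $f$ moves the left and the right end of a long continuum.

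\begin{thm}\label{thm:interval}
Let $f$ be a degree one map of the pseudo-circle. Then $\Rot(f,\Delta)$ is the closed, possibly degenerate, interval with endpoints $\rho^-$ and $\rho^+$. Both numbers depend continuously on $(f,\Delta)$ in the uniform topology.
\end{thm}

The main result of the paper is the following.

\begin{thm}\label{thm:main}
Let $f$ be a continuous self-map of the pseudo-circle $X$.
\begin{enumerate}[(a)]
\item If $\deg f=1$ and $\Rot(f,\Delta)$ has more than one point, then $\htop(f)=\infty$. More precisely, for every interior point $r$ of $\Rot(f,\Delta)$ there are a constant $C$ and a compact set $Y\subset X$ with $f(Y)\subset Y$ such that
$$\htop(f|_{Y})=\infty\quad\text{and}\quad |\Delta_n(x)-nr|\leq C\ \text{ for all } x\in Y,\ n\in\N.$$
\item If $|\deg f|\geq 2$, then $\htop(f)=\infty$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:surface}
Let $h$ be a continuous map of the annulus or the torus, homotopic to the identity, and let $\Lambda$ be a pseudo-circle with $h(\Lambda)\subset\Lambda$. If the rotation set of $h|_\Lambda$ has more than one point, then $\htop(h|_\Lambda)=\infty$. In particular, $h|_\Lambda$ is not Lipschitz, and $h$ is not $C^1$.
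\end{cor}

\begin{cor}\label{cor:prime}
Let $h$ be a homeomorphism of the closed annulus isotopic to the identity, and let $\Lambda=h(\Lambda)$ be a pseudo-circle in the interior that separates the two boundary circles. If $\htop(h|_\Lambda)<\infty$, for instance if $h$ is $C^1$, then the inner and the outer prime ends rotation numbers of $\Lambda$ are equal.
\end{cor}

\begin{cor}\label{cor:open}
There is a non-empty open set of homeomorphisms of the pseudo-circle all of which have infinite entropy.
\end{cor}

Our approach has a parallel in the idea by which \cite[Section 4]{CO} controls rotation in the presence of crookedness. There, circle maps are made more and more crooked while one keeps track of a point at which the lift exceeds all its earlier values. At such a record point the lift agrees with its monotone ``water pouring'' map, and this monotone information survives the passage to the inverse limit.

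We keep track of all record heights at once. A compatible sequence of them, one for each level of the inverse limit, determines a continuum in the compactified cover of $X$, which we call a ray. Rays have a description that does not mention the bonding map, and they are ordered by inclusion. So \emph{every} degree one map of $X$ acts on them monotonically and has a Poincar\'e rotation number there, whether or not it is related to a circle map. Rays from the two ends give the numbers $\rho^+$ and $\rho^-$.

The main difficulty is that two points rotating at different speeds need not lie in a common proper subcontinuum, so they do not directly stretch anything. We show that they force $\rho^+\neq\rho^-$. Then all long continua are stretched, forwards or backwards, within one fixed time $N$. Crookedness provides arbitrarily many separated copies of a long continuum without changing $N$. This last step follows the counting idea of \cite{Mouron,BO2}, in the language of the topological horseshoes of Kennedy and Yorke \cite{KY}. We work in the compactification introduced by Bellamy and Lewis \cite{BL}, whose two ends were used in \cite{KG,Orbits} to study non-homogeneity of the pseudo-circle.

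Section~\ref{sec:pre} sets up the cover and its compactification. In Section~\ref{sec:rays} we prove Theorem~\ref{thm:interval}. Crookedness enters only in Section~\ref{sec:entropy}, where we prove Theorem~\ref{thm:main} and the corollaries.

\section{Preliminaries}\label{sec:pre}

We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and $\|\cdot\|$ for the supremum norm. Single points count as continua. The subcontinua of a continuum form a compact space in the Hausdorff metric.

The pseudo-circle is the inverse limit of circles with a single bonding map $g$ of degree one, see \cite{BO1} or \cite[Corollary 1.2]{CO}. Fix such a $g$ and a lifting $G\colon\R\to\R$, so that $G(t+1)=G(t)+1$. Extend $G$ to $\overline\R=[-\infty,\infty]$ by fixing both endpoints, and put
$$X:=\underleftarrow{\lim}(\Ci,g),\qquad \tX:=\underleftarrow{\lim}(\R,G),\qquad \hX:=\underleftarrow{\lim}(\overline\R,G).$$
Fix a metric $\dist$ on $X$ and let $\pi\colon X\to\Ci$ be the $0$-th projection. By continuity of \v Cech cohomology, every continuous $\varphi\colon X\to\Ci$ has the form
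\begin{equation}\label{eq:class}
\varphi=e\pi+w\pmod 1
\end{equation}
with a unique $e\in\Z$ and a continuous $w\colon X\to\R$.

Denote the $k$-th projection of $\hX$ by $u_k$ and write $u:=u_0$, so that $u=G^k\circ u_k$. The continuum $\hX$ consists of $\tX$ and two constant sequences, which we also denote by $\pm\infty$. Each $u_k-u$ is bounded on $\tX$. Hence a sequence in $\tX$ tends to $\pm\infty$ exactly when its $u$-values do.

Let $p\colon\tX\to X$ be reduction modulo $1$, and let $T\colon \hX\to\hX$ add $1$ to every coordinate. Since $g$ has degree one, $(p,u)$ identifies $\tX$ with
$$\{(x,t)\in X\times\R:\ \pi(x)=t \pmod 1\},$$
and $T(x,t)=(x,t+1)$. Thus $\tX$ is the infinite cyclic cover of $X$ given by a generator of $\check H^1(X;\Z)$. Equivalently, it is the preimage of $X$ in the universal cover of an annulus whose boundary circles are separated by $X$. We use the following theorem.

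\begin{thm}[Bellamy and Lewis \cite{BL}]\label{thm:BL}
The two-point compactification $\hX$ of $\tX$ is a pseudo-arc. In particular, it is hereditarily indecomposable.
\end{thm}

For a continuum $K\subset\hX$ put
$$u^+(K):=\max u(K),\qquad u^-(K):=\min u(K).$$
Both are continuous functions of $K$ with values in $\overline\R$. The \emph{width} of a continuum $K\subset\tX$ is $u^+(K)-u^-(K)$. We collect three standard facts, see \cite{Nadler}.

\begin{lem}\label{lem:facts}
\mbox{}
\begin{enumerate}[(i)]
\item\label{f:incl} If $K,K'\subset\hX$ are closed and $u_k(K)\subset u_k(K')$ for infinitely many $k$, then $K\subset K'$.
\item\label{f:cut} If $K$ is a continuum, $v\colon K\to\overline\R$ is continuous and $J\subset v(K)$ is a closed interval, then $v(K')=J$ for some continuum $K'\subset K$.
\item\label{f:grow} A continuum $K\subset\tX$ of width at most $L$ is contained in a continuum of width exactly $L$.
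\end{enumerate}
\end{lem}
\begin{proof}
A closed subset of an inverse limit is the inverse limit of its projections, which gives (\ref{f:incl}). Item (\ref{f:cut}) is a well-known consequence of the boundary bumping theorem. For (\ref{f:grow}), follow an order arc of continua from $K$ to $\hX$. Along it $u^+-u^-$ increases continuously to $\infty$.
\end{proof}

Let $f\colon X\to X$ have degree $d$ and displacement function $\Delta$. Its \emph{lift} $F\colon\tX\to\tX$ is $F(x,t):=(f(x),dt+\Delta(x))$. Then
\begin{equation}\label{eq:lift}
p\circ F=f\circ p,\qquad F\circ T=T^d\circ F,\qquad u\circ F=d\,u+\Delta\circ p.
\end{equation}
If $d=1$, then $u\circ F^n-u=\Delta_n\circ p$, which is bounded by $n\|\Delta\|$. In this case $F$ extends continuously to $\hX$ by fixing $\pm\infty$.

The next lemma is a case of Read's theorem on weakly confluent maps \cite{Read}. It lets us go backwards when $f$ is not invertible.

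\begin{lem}\label{lem:pull}
Let $d=1$. For every continuum $K\subset\tX$ and every $N\in\N$ there is a continuum $K'\subset\tX$ with $F^N(K')=K$.
\end{lem}
\begin{proof}
The map $u_k\circ F^N\colon\hX\to\overline\R$ takes both values $\pm\infty$, so it is onto. By Lemma~\ref{lem:facts}(\ref{f:cut}) there is a continuum $K_k\subset\hX$ with $u_k(F^N(K_k))=u_k(K)$. Applying $G$, we get $u_j(F^N(K_k))=u_j(K)$ for all $j\leq k$. So a limit $K'$ of a subsequence of $(K_k)$ satisfies this equality for every $j$, and $F^N(K')=K$ by Lemma~\ref{lem:facts}(\ref{f:incl}). The fixed points $\pm\infty$ are not in $K$, hence not in $K'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:interval}}\label{sec:rays}

Throughout this section $f$ has degree one and $F$ is its lift.

\begin{defn}
A \emph{left ray} is a continuum $R\subset\hX$ such that $-\infty\in R$ and $u^+(R)\in\R$. A \emph{right ray} is a continuum $R\subset\hX$ such that $+\infty\in R$ and $u^-(R)\in\R$.
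\end{defn}

Rays of both kinds exist by Lemma~\ref{lem:facts}(\ref{f:cut}). The maps $F$ and $T^{\pm1}$ send left rays to left rays and right rays to right rays. If $R$ is a left ray, then $u_k(R)=[-\infty,r_k]$, where
$$r_k=G_{\max}(r_{k+1}),\qquad G_{\max}(t):=\max_{s\leq t}G(s).$$
So left rays correspond to the points of the inverse limit of the water pouring map $G_{\max}$. They inherit its order.

\begin{lem}\label{lem:nested}
If $R$ and $R'$ are left rays and $u^+(R)<u^+(R')$, then $R\subset R'$.
\end{lem}
\begin{proof}
For each $k$, one of the intervals $u_k(R)$ and $u_k(R')$ contains the other, because both contain $-\infty$. One of the two inclusions holds for infinitely many $k$. By Lemma~\ref{lem:facts}(\ref{f:incl}), $R\subset R'$ or $R'\subset R$, and the hypothesis excludes the latter.
\end{proof}

Poincar\'e's argument for the rotation number now applies to rays.

\begin{lem}\label{lem:speed}
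There are unique real numbers $\rho^+$ and $\rho^-$ such that for all $n\in\N$
\begin{align*}
|u^+(F^n(R))-u^+(R)-n\rho^+|&\leq 1\quad\text{for every left ray }R,\\
|u^-(F^n(R))-u^-(R)-n\rho^-|&\leq 1\quad\text{for every right ray }R.
\end{align*}
\end{lem}
\begin{proof}
By symmetry it suffices to treat left rays. Put $D_n(R):=u^+(F^n(R))-u^+(R)$, so that $|D_n(R)|\leq n\|\Delta\|$. Given left rays $R$ and $R'$, choose $j\in\Z$ with
$$u^+(R')-1\leq u^+(R)+j<u^+(R').$$
Lemma~\ref{lem:nested} gives $T^j(R)\subset R'$. Since $F$ commutes with $T$,
$$D_n(R')\geq u^+(F^n(R))+j-u^+(R')\geq D_n(R)-1.$$
Thus $M_n:=\sup_R D_n(R)$ and $m_n:=\inf_R D_n(R)$ satisfy $M_n-m_n\leq1$. The identity $D_{n+l}(R)=D_n(R)+D_l(F^n(R))$ shows that $(M_n)$ is subadditive and $(m_n)$ is superadditive. Hence $M_n/n$ and $m_n/n$ have a common limit $\rho^+$, and $m_n\leq n\rho^+\leq M_n$ for all $n$. This gives the inequality, and uniqueness is clear.
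\end{proof}

Seen from either of its ends, a long continuum is close to a ray. This transfers the estimates to $\tX$.

\begin{lem}\label{lem:long}
For every $N\in\N$ there is $L_N>0$ such that every continuum $K\subset\tX$ of width at least $L_N$ satisfies
\begin{equation}\label{eq:long}
|u^+(F^N(K))-u^+(K)-N\rho^+|<2,\qquad |u^-(F^N(K))-u^-(K)-N\rho^-|<2.
\end{equation}
\end{lem}
\begin{proof}
Suppose that the first inequality fails for continua $K_i$ whose widths tend to infinity. After applying powers of $T$ we may assume that $u^+(K_i)\in[0,1]$. After passing to a subsequence, $K_i$ converges to a continuum $R\subset\hX$. Then $u^-(R)=-\infty$ and $u^+(R)\in[0,1]$, so $R$ is a left ray. By continuity of $F^N$ on $\hX$ we get $|u^+(F^N(R))-u^+(R)-N\rho^+|\geq2$, contrary to Lemma~\ref{lem:speed}. The second inequality is symmetric.
\end{proof}

From now on let
$$\alpha:=\min\{\rho^-,\rho^+\},\qquad\beta:=\max\{\rho^-,\rho^+\}.$$
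We show next that no orbit can outrun the ends of long continua.

\begin{prop}\label{prop:upper}
$\Rot(f,\Delta)\subset[\alpha,\beta]$.
\end{prop}
\begin{proof}
Fix $N\in\N$ and $z\in\tX$. Using Lemma~\ref{lem:facts}(\ref{f:grow}), we define continua $K_j$ of width at least $L_N$ with $F^{jN}(z)\in K_j$. Let $K_0$ contain $z$ and have width $L_N$.

If $F^N(K_j)$ has width at least $L_N$, put $K_{j+1}:=F^N(K_j)$. By \eqref{eq:long},
$$u^+(K_{j+1})\leq u^+(K_j)+N\rho^++2.$$
Otherwise let $K_{j+1}\supset F^N(K_j)$ have width exactly $L_N$. Then \eqref{eq:long} gives
\begin{align*}
u^+(K_{j+1})=u^-(K_{j+1})+L_N&\leq u^-(F^N(K_j))+L_N\\
&\leq u^-(K_j)+L_N+N\rho^-+2\leq u^+(K_j)+N\rho^-+2.
\end{align*}
In both cases $u^+(K_{j+1})\leq u^+(K_j)+N\beta+2$. Since $u^+(K_0)\leq u(z)+L_N$, we obtain
$$\Delta_{jN}(p(z))\leq L_N+j(N\beta+2)\qquad\text{for all }z\in\tX,\ j\in\N.$$
As $\Delta$ is bounded, every point of $\Rot(f,\Delta)$ is at most $\beta+2/N$. Now let $N\to\infty$. The lower bound is symmetric.
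\end{proof}

For the opposite inclusion we construct orbits with a prescribed itinerary. We do this in the generality needed in Section~\ref{sec:entropy}.

\begin{defn}\label{def:crossing}
Let $s<t$ be real numbers. An \emph{$m$-fold crossing} of $[s,t]$ is a family of pairwise disjoint compact sets $S_1,\dots,S_m\subset u^{-1}([s,t])$ with the following property. Every continuum $K\subset\tX$ with $u(K)\supset[s-1,t+1]$ contains, for each $i$, a continuum $K'\subset S_i$ with $u(K')=[s,t]$.
\end{defn}

By Lemma~\ref{lem:facts}(\ref{f:cut}), the single set $u^{-1}([s,t])$ is a $1$-fold crossing. In the next proposition it is essential that $N$, $L$ and $C$ do not depend on $m$.

\begin{prop}\label{prop:itinerary}
Let $\alpha<r<\beta$. There are $N\in\N$ and $L,C>0$ such that the following holds with $k_j:=\lfloor jNr\rfloor$. For every $m$, every $m$-fold crossing $S_1,\dots,S_m$ of $[0,L]$ and every $\omega\in\{1,\dots,m\}^{\N_0}$ there is $z_\omega\in\tX$ with
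\begin{equation}\label{eq:itinerary}
F^{jN}(z_\omega)\in T^{k_j}(S_{\omega_j})\qquad\text{for all }j\in\N_0.
\end{equation}
Moreover, $p(z_\omega)$ belongs to the set
$$Y:=\{x\in X:\ |\Delta_n(f^i(x))-nr|\leq C\text{ for all }i\in\N_0,\ n\in\N\}.$$
\end{prop}
\begin{proof}
Choose $N$ with $N(\beta-r)\geq4$ and $N(r-\alpha)\geq4$, and put $L:=L_N+2N\|\Delta\|$. Note that
\begin{equation}\label{eq:k}
|k_{j+1}-k_j-Nr|<1.
\end{equation}
Call a continuum $K\subset\tX$ \emph{$j$-exact} if $u(K)=[k_j,k_j+L]$, and \emph{$j$-long} if $u(K)\supset[k_j-1,k_j+L+1]$. There are $j$-long continua for every $j$, by Lemma~\ref{lem:facts}(\ref{f:cut}). By Definition~\ref{def:crossing}, a $j$-long continuum contains a $j$-exact continuum inside $T^{k_j}(S_i)$, for each $i$. Fix $\omega$ and $n\in\N$. We first find a point satisfying \eqref{eq:itinerary} for $0\leq j\leq n$.

\smallskip
{\bf Case I.} $\rho^-=\alpha$ and $\rho^+=\beta$.

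Let $K$ be $j$-exact. By \eqref{eq:long} and \eqref{eq:k},
\begin{align*}
u^+(F^N(K))&>k_j+L+N\beta-2\geq k_j+L+Nr+2>k_{j+1}+L+1,\\
u^-(F^N(K))&<k_j+N\alpha+2\leq k_j+Nr-2<k_{j+1}-1.
\end{align*}
So $F^N(K)$ is $(j+1)$-long. By induction on $j$ we find $j$-exact continua $K_j\subset T^{k_j}(S_{\omega_j})$, for $0\leq j\leq n$, with $K_{j+1}\subset F^N(K_j)$. Take a point of $K_n$ and choose successive $F^N$-preimages in $K_{n-1},\dots,K_0$. The last one is the required point.

\smallskip
{\bf Case II.} $\rho^+=\alpha$ and $\rho^-=\beta$.

Let $K$ be $(j+1)$-exact. Lemma~\ref{lem:pull} gives a continuum $K'\subset\tX$ with $F^N(K')=K$. Its width is at least $L-2N\|\Delta\|=L_N$, so \eqref{eq:long} applies to $K'$. With \eqref{eq:k} we get
\begin{align*}
u^+(K')&>k_{j+1}+L-N\alpha-2\geq k_{j+1}+L-Nr+2>k_j+L+1,\\
u^-(K')&<k_{j+1}-N\beta+2\leq k_{j+1}-Nr-2<k_j-1.
\end{align*}
So $K'$ is $j$-long. By downward induction from $j=n$ we find $j$-exact continua $K_j\subset T^{k_j}(S_{\omega_j})$ with $F^N(K_j)\subset K_{j+1}$. Any point of $K_0$ is as required.

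\smallskip
In both cases, the sets of points satisfying \eqref{eq:itinerary} for $j\leq n$ are non-empty, compact and decreasing in $n$. Let $z_\omega$ lie in their intersection. By \eqref{eq:itinerary} we have $|u(F^{jN}(z_\omega))-jNr|\leq L+1$ for all $j$. Therefore
$$|u(F^l(z_\omega))-lr|\leq L+1+N(\|\Delta\|+|r|)=:C/2\qquad\text{for all }l\in\N_0.$$
Subtracting the cases $l=i+n$ and $l=i$ shows that $p(z_\omega)\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
The set $\Rot(f,\Delta)$ is non-empty and closed. It lies in $[\alpha,\beta]$ by Proposition~\ref{prop:upper}, and it contains $(\alpha,\beta)$ by Proposition~\ref{prop:itinerary} with $m=1$. Hence it equals $[\alpha,\beta]$.

Let $(f',\Delta')$ be another degree one pair, with lift $F'$. Then $u\circ F^n$ and $u\circ F'^n$ differ by at most $\|\Delta_n-\Delta'_n\|$ on $\tX$. Applying Lemma~\ref{lem:speed} to both lifts and one fixed ray gives
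$$|\rho^\pm(F)-\rho^\pm(F')|\leq\frac{2+\|\Delta_n-\Delta'_n\|}{n}\qquad\text{for every }n\in\N.$$
For fixed $n$ the norm tends to $0$ as $(f',\Delta')\to(f,\Delta)$. This proves continuity.
\end{proof}

\begin{rem}
If $F$ is the natural extension of $G$, then $u^+(F(R))=G_{\max}(u^+(R))$ for left rays $R$. So $\rho^+$ is the rotation number of $G_{\max}$, and Theorem~\ref{thm:interval} reduces to the classical description of the rotation interval of a circle map \cite{ALM}. In that situation $\rho^-\leq\rho^+$. Inverting a homeomorphism changes the signs of both numbers, so Case II above does occur.
\end{rem}

\section{Crookedness and entropy}\label{sec:entropy}

We now use hereditary indecomposability to produce crossings of every multiplicity. The first lemma is the form of crookedness that we need. Its proof is the usual compactness argument.

\begin{lem}\label{lem:crooked}
Let $s<s'<t'<t$. For all sufficiently large $k$, every compact interval $J\subset\R$ with $G^k(J)\supset[s,t]$ contains two disjoint compact intervals whose images under $G^k$ both contain $[s',t']$.
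\end{lem}
\begin{proof}
Suppose that for infinitely many $k$ there is an interval $J_k$ for which this fails. Shrinking $J_k$, we may assume that $G^k(J_k)=[s,t]$ and that the endpoints $y,y'$ of $J_k$ are mapped to $s$ and $t$, respectively. Let $c$ be the point of $J_k$ nearest to $y$ with $G^k(c)=t'$. Let $A_k$ be the interval between $y$ and $c$, and $B_k$ the interval between $c$ and $y'$. Then $G^k(A_k)=[s,t']$.

If some $c'\in B_k$ had $G^k(c')=s'$, then $A_k$ and the interval between $c'$ and $y'$ would be disjoint, and both images would contain $[s',t']$. Hence $t\in G^k(B_k)\subset[s',t]$.

For fixed $j\leq k$, the intervals $G^{k-j}(A_k)$ and $G^{k-j}(B_k)$ intersect and lie in the compact set $(G^j)^{-1}([s,t])$. Along a diagonal subsequence of the indices $k$ they converge, for every $j$, to intersecting compact intervals $A^j$ and $B^j$. These satisfy $G(A^{j+1})=A^j$ and $G(B^{j+1})=B^j$. Their inverse limits $A$ and $B$ are subcontinua of $\tX$. They intersect, since the inverse limit of the non-empty compact sets $A^j\cap B^j$ is non-empty. But $u(A)=[s,t']$ and $t\in u(B)\subset[s',t]$, so neither contains the other. This contradicts Theorem~\ref{thm:BL}.
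\end{proof}

\begin{prop}\label{prop:crossing}
Every interval $[s,t]$ with $s<t$ has an $m$-fold crossing for every $m\in\N$.
\end{prop}
\begin{proof}
Choose $q$ with $2^q\geq2m$. Apply Lemma~\ref{lem:crooked} to each pair of consecutive intervals in the sequence $[s-i/q,\,t+i/q]$, $i=q,q-1,\dots,0$, and fix one $k$ that is large enough for all $q$ pairs. Then every compact interval $J$ with $G^k(J)\supset[s-1,t+1]$ contains $2m$ pairwise disjoint compact intervals whose images contain $[s,t]$.

Call a compact interval a \emph{passage} if $G^k$ maps its endpoints onto $\{s,t\}$ and its interior into $(s,t)$. Every compact interval whose image contains $[s,t]$ contains a passage. Distinct passages have disjoint interiors. They lie in a compact set, and their lengths are bounded below by uniform continuity of $G^k$, so there are finitely many. Number them $I_1,\dots,I_M$ from left to right. Those with even indices are pairwise disjoint, so the compact sets
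$$S_i:=u_k^{-1}\Big(\bigcup\{I_l:\ l\equiv 2i\pmod{2m}\}\Big),\qquad i=1,\dots,m,$$
are pairwise disjoint. They are contained in $u^{-1}([s,t])$.

Let $K\subset\tX$ be a continuum with $u(K)\supset[s-1,t+1]$. The interval $J=u_k(K)$ contains at least $2m$ passages, and the passages contained in $J$ have consecutive indices. So for each $i$ it contains some $I_l$ with $l\equiv2i\pmod{2m}$. By Lemma~\ref{lem:facts}(\ref{f:cut}) there is a continuum $K'\subset K$ with $u_k(K')=I_l$. Then $K'\subset S_i$ and $u(K')=G^k(I_l)=[s,t]$.
\end{proof}

The sets $p(S_i)$ may overlap, so we still have to check that different itineraries in $\tX$ can be told apart in $X$.

\begin{lem}\label{lem:count}
Let $f\colon X\to X$ have any degree $d$, and let $F$ be its lift. Let $S_1,\dots,S_m\subset\tX$ be pairwise disjoint compact sets, let $N\in\N$, and let $(k_j)_{j\in\N_0}$ be integers. Suppose that for every $\omega\in\{1,\dots,m\}^{\N_0}$ some point $z_\omega$ satisfies \eqref{eq:itinerary}. If a compact set $Y$ with $f(Y)\subset Y$ contains all the points $p(z_\omega)$, then
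$$\htop(f|_Y)\geq\frac{\log m}{N}.$$
\end{lem}
\begin{proof}
Put $\eta:=1/(4|d|+4)$. Choose $\eps>0$ such that:
\begin{enumerate}[(1)]
\item if $\dist(x,x')\leq\eps$, then $|\Delta(x)-\Delta(x')|<1/4$, and $\pi(x)$ and $\pi(x')$ are at distance less than $\eta$ in $\Ci$;
\item if $z\in S_i$ and $z'\in S_{i'}$ with $i\neq i'$ and $|u(z)-u(z')|\leq1/2$, then $\dist(p(z),p(z'))>\eps$.
\end{enumerate}
Condition (2) can be met by compactness, because $p(z)=p(z')$ and $|u(z)-u(z')|\leq1/2$ imply $z=z'$.

Fix $n\in\N$. Suppose that $|u(z_\omega)-u(z_{\omega'})|<\eta$ and that
$$\dist(f^l(p(z_\omega)),f^l(p(z_{\omega'})))\leq\eps\qquad\text{for }0\leq l<nN.$$
We claim that $\delta_l:=u(F^l(z_\omega))-u(F^l(z_{\omega'}))$ satisfies $|\delta_l|<\eta$ for all these $l$. Indeed, if $|\delta_{l-1}|<\eta$, then $|\delta_l|\leq|d|\eta+1/4<1/2$ by \eqref{eq:lift} and (1). By (1) again, $\delta_l$ is at distance less than $\eta$ from an integer, and this integer must be $0$. Now (2), applied after the translation $T^{-k_j}$, gives $\omega_j=\omega'_j$ for all $j<n$.

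All the points $z_\omega$ lie in one compact set. So the numbers $u(z_\omega)$ are covered by $Q$ intervals of length less than $\eta$, where $Q$ does not depend on $n$. Extend each of the $m^n$ words of length $n$ to one infinite sequence $\omega$. For at least $m^n/Q$ of them, $u(z_\omega)$ lies in the same interval. By the previous paragraph, the corresponding points $p(z_\omega)$ form an $(nN,\eps)$-separated subset of $Y$. Letting $n\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Theorem~\ref{thm:interval} we have $\Rot(f,\Delta)=[\alpha,\beta]$ with $\alpha<\beta$. Given $r\in(\alpha,\beta)$, take $N$, $L$, $C$ and $Y$ from Proposition~\ref{prop:itinerary}. The set $Y$ is compact, $f(Y)\subset Y$, and $|\Delta_n-nr|\leq C$ on $Y$. By Proposition~\ref{prop:crossing}, the interval $[0,L]$ has an $m$-fold crossing for every $m$. Proposition~\ref{prop:itinerary} and Lemma~\ref{lem:count} then give $\htop(f|_Y)\geq(\log m)/N$. Since $N$ and $Y$ do not depend on $m$, we conclude that $\htop(f|_Y)=\infty$.

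(b) Put $L:=\|\Delta\|+1$. If $K$ is a continuum with $u(K)=[-L,L]$, then \eqref{eq:lift} and $|d|\geq 2$ give
$$u(F(K))\supset[-2L+\|\Delta\|,\,2L-\|\Delta\|]=[-L-1,L+1].$$
Let $S_1,\dots,S_m$ be an $m$-fold crossing of $[-L,L]$. For every $\omega$ we find, by induction, continua $K_j\subset S_{\omega_j}$ with $u(K_j)=[-L,L]$ and $K_{j+1}\subset F(K_j)$. By compactness some point $z_\omega$ satisfies $F^j(z_\omega)\in S_{\omega_j}$ for all $j$. Lemma~\ref{lem:count}, with $N=1$, $k_j=0$ and $Y=X$, gives $\htop(f)\geq\log m$ for every $m$.
\end{proof}

We turn to surfaces. For a lift $\tilde h$ of $h$ to the universal cover, the rotation set of $h|_\Lambda$ consists of the limits of $(\tilde h^{n_i}(z_i)-z_i)/n_i$, where $n_i\to\infty$ and the points $z_i$ project into $\Lambda$. In the annulus only the angular coordinate is taken.

\begin{proof}[Proof of Corollary~\ref{cor:surface}]
Identify $\Lambda$ with $X$ and put $f:=h|_\Lambda$. Two points of the rotation set differ in some angular coordinate. Let $\varphi\colon X\to\Ci$ be the restriction of this coordinate, and let $D\colon X\to\R$ be the corresponding coordinate of $\tilde h-\mathrm{id}$. Then $\varphi\circ f=\varphi+D\pmod1$.

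Write $\varphi=e\pi+w$ as in \eqref{eq:class}, and let $d$ and $\Delta$ be the degree and a displacement function of $f$. We obtain
$$ed\,\pi+e\Delta+w\circ f=e\pi+w+D\pmod 1.$$
Uniqueness in \eqref{eq:class} gives $ed=e$. Since $X$ is connected, it follows that $D=e\Delta+w\circ f-w+c$ for a constant $c\in\Z$. So the $n$-th Birkhoff average of $D$ differs from $e\Delta_n/n+c$ by at most $2\|w\|/n$. These averages have two different limit values. Therefore $e\neq0$, hence $d=1$, and $\Rot(f,\Delta)$ has more than one point. Theorem~\ref{thm:main}(a) gives $\htop(f)=\infty$.

The last assertion holds because a Lipschitz map of a compact set of finite upper box dimension has finite entropy \cite[Theorem 3.2.9]{KH}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
Fix a lift of $h$ and let $D$ be its angular displacement. Matsumoto \cite{Matsumoto} proved that, for an invariant continuum separating the annulus into two domains, each of the two prime ends rotation numbers of the lift equals $\int D\,d\mu$ for some invariant probability measure $\mu$ on the continuum. By Corollary~\ref{cor:surface}, the rotation set of $h|_\Lambda$ is a single point. By the ergodic theorem, all these integrals are equal to it.
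\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:open}]
By \cite{BO1} or \cite{CO} and the proof of Corollary~\ref{cor:surface}, there is a degree one homeomorphism $f$ of $X$ with $\rho^-\neq\rho^+$. If $f'$ is uniformly close to $f$, then $\pi\circ f'=\pi\circ f+w\pmod 1$ with $\|w\|$ small. So $f'$ has degree one and displacement function $\Delta+w$. By Theorem~\ref{thm:interval} its rotation set is non-degenerate, and Theorem~\ref{thm:main}(a) applies.
\end{proof}

\begin{rem}
Hereditary indecomposability cannot be dropped from Theorem~\ref{thm:main}. The natural extension of a piecewise affine degree one circle map with a non-degenerate rotation interval acts on a circle-like continuum and has finite entropy. We used circle-likeness to order the rays in Lemma~\ref{lem:nested}, and we do not know whether Corollary~\ref{cor:surface} holds for hereditarily indecomposable cofrontiers that are not circle-like. We also leave open whether a $C^1$ surface diffeomorphism can have positive entropy on an invariant pseudo-circle whose rotation set is a single point.
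\end{rem}

\begin{thebibliography}{99}

\bibitem{ALM} L. Alsed\`a, J. Llibre, M. Misiurewicz, \emph{Combinatorial dynamics and entropy in dimension one}, second edition, World Scientific, 2000.

\bibitem{BL} D. P. Bellamy, W. Lewis, \emph{An orientation reversing homeomorphism of the plane with invariant pseudo-arc}, Proc. Amer. Math. Soc. {\bf 114} (1992), 1145--1149.

\bibitem{Bing} R. H. Bing, \emph{Concerning hereditarily indecomposable continua}, Pacific J. Math. {\bf 1} (1951), 43--51.

\bibitem{BCO1} J. P. Boro\'nski, A. Clark, P. Oprocha, \emph{New exotic minimal sets from pseudo-suspensions of Cantor systems}, arXiv:1609.09121.

\bibitem{BCO2} J. P. Boro\'nski, J. \v Cin\v c, P. Oprocha, \emph{Beyond $0$ and $\infty$: a solution to the Barge entropy conjecture}, arXiv:2105.11133.

\bibitem{BO1} J. P. Boro\'nski, P. Oprocha, \emph{Rotational chaos and strange attractors on the 2-torus}, Math. Z. {\bf 279} (2015), 689--702.

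\bibitem{BO2} J. P. Boro\'nski, P. Oprocha, \emph{On entropy of graph maps that give hereditarily indecomposable inverse limits}, J. Dynam. Differential Equations {\bf 29} (2017), 685--699.

\bibitem{CO} J. \v Cin\v c, P. Oprocha, \emph{Parameterized family of annular homeomorphisms with pseudo-circle attractors}, arXiv:2305.06467.

\bibitem{Fearnley} L. Fearnley, \emph{The pseudo-circle is unique}, Trans. Amer. Math. Soc. {\bf 149} (1970), 45--64.

\bibitem{Handel} M. Handel, \emph{A pathological area preserving $C^\infty$ diffeomorphism of the plane}, Proc. Amer. Math. Soc. {\bf 86} (1982), 163--168.

\bibitem{Katok} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES {\bf 51} (1980), 137--173.

\bibitem{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{KY} J. Kennedy, J. A. Yorke, \emph{Topological horseshoes}, Trans. Amer. Math. Soc. {\bf 353} (2001), 2513--2530.

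\bibitem{KG} K. Kuperberg, K. Gammon, \emph{A short proof of nonhomogeneity of the pseudo-circle}, Proc. Amer. Math. Soc. {\bf 137} (2009), 1149--1152.

\bibitem{Matsumoto} S. Matsumoto, \emph{Prime end rotation numbers of invariant separating continua of annular homeomorphisms}, Proc. Amer. Math. Soc. {\bf 140} (2012), 839--845.

\bibitem{Mouron} C. Mouron, \emph{Entropy of shift maps of the pseudo-arc}, Topology Appl. {\bf 159} (2012), 34--39.

\bibitem{Nadler} S. B. Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, 1992.

\bibitem{Orbits} \emph{Orbits of the pseudo-circle revisited}, preprint, arXiv:2612.07300.

\bibitem{PPS} A. Passeggi, R. Potrie, M. Sambarino, \emph{Rotation intervals and entropy on attracting annular continua}, Geom. Topol. {\bf 22} (2018), 2145--2186.

\bibitem{PT} A. Passeggi, F. A. Tal, \emph{Conditions implying annular chaos}, arXiv:2305.02963.

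\bibitem{Read} D. R. Read, \emph{Confluent and related mappings}, Colloq. Math. {\bf 29} (1974), 233--239.

\end{thebibliography}
\end{document}
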